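# Quasiparticle spectrum of superfluid Fermi gases at the phonon-emission threshold, beyond the one-boson approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complex energy of the fermionic quasiparticle of a superfluid Fermi gas near the wavenumber where its velocity reaches the speed of sound, to all orders in the interaction between atoms. At a distance $p$ from this threshold, we obtain the $p^4\ln p$ and $p^4$ terms that follow the known $p^3$ law of the damping rate, and all nonanalytic terms of the energy through order $p^4$. Their coefficients depend only on the dispersion relations of the stable excitations and on their variation with density. Two-phonon processes contribute at this order, and we evaluate them in closed form. The coupling among three phonons first enters at order $p^5$. We give explicit rates in the BCS, BEC and unitary limits.

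***Introduction***— At zero temperature, a gapped excitation of a superfluid can be stable only while it is too slow to radiate sound. In a paired Fermi gas, this confines the undamped fermionic quasiparticles to a window around the minimum of their branch. The edges of this window are where the quasiparticles start to decay, and Feshbach resonances allow one to follow them from the BCS regime to the Bose-Einstein condensate (BEC) of dimers.

Van Loon, Tempere and Kurkjian computed the damping rate and energy shift by letting a BCS quasiparticle emit one collective boson, described in the random-phase approximation (RPA) [1]. They later added the disintegration into three quasiparticles [2]. Self-consistent spectral functions have also been obtained numerically [3]. These calculations have no small parameter at strong coupling. References [1,2] also leave out the emission of several bosons, which Ref. [1] expects to require a three-boson coupling.

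Some model-independent results are known. Pitaevskii showed that the damping rate grows as the cube of the distance to the sonic threshold, with an associated logarithm in the energy [4]. The long-wavelength emission amplitude follows from the hydrodynamics of Landau and Khalatnikov [5–7], and Castin classified the possible edges of the stable window [8]. For a weakly coupled impurity in a Bose gas, the cubic law is explicit [9] and fourth-order perturbation theory has been studied [10]. We know of no calculation of the terms that follow the cubic law at arbitrary coupling.

Here we obtain these terms by using the distance to threshold as the small parameter. The result is an asymptotic expansion in a low-energy effective theory, valid at any interaction strength. It shows that the golden rule is incomplete at the first subleading order, even when evaluated with exact energies, and it supplies the missing term.

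***Effective Hamiltonian***— We consider an unpolarized three-dimensional gas of atoms of mass $m$, density $\rho$ and scattering length $a$, and set $\hbar=1$. The exact phonon dispersion is

$$\omega_q=cq\left[1+\frac{\gamma q^2}{8m^2c^2}+\dots\right].\tag{1}$$

Let $\epsilon_k$ be the exact quasiparticle energy and $k_c$ a wavenumber where $\partial_k\epsilon_k=sc$, with $s=\pm1$. We define $\kappa=sk_c$ and $p=sk-\kappa$, so that

$$\epsilon_k=\epsilon_c+cp+\frac{p^2}{2M}+\dots,\qquad M>0.\tag{2}$$

The quasiparticle is subsonic for $p<0$. We make two assumptions.

(i) The only process that becomes resonant at $k_c$ is the emission of phonons of vanishing wavenumber. In the BCS-RPA stability map of Ref. [8], this holds at the upper edge ($s=+1$) throughout the crossover, and at the lower edge ($s=-1$) far enough on the BCS side.

(ii) Nonresonant excitations can be eliminated in favor of a local Hamiltonian. This is the usual premise of quantum hydrodynamics.

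We keep the phonons with $q<\Lambda$, where $\Lambda$ is much larger than $|p|$ and much smaller than the microscopic wavenumbers. Galilean invariance then gives [5,6]

$$\hat H=\sum_{\mathbf q}\omega_q\hat b^\dagger_{\mathbf q}\hat b_{\mathbf q}+\epsilon^\Lambda\big(\hat{\mathbf k},\rho+\delta\hat\rho(\hat{\mathbf r})\big)+\hat{\mathbf k}\cdot\hat{\mathbf v}(\hat{\mathbf r})+\dots\tag{3}$$

Products are symmetrized, and the dots stand for gradient terms and phonon interactions. The bare dispersion $\epsilon^\Lambda$ is regular at $k_c$ and includes all eliminated processes, such as virtual pair breaking. The modes of $\delta\hat\rho$ and $\hat{\mathbf v}$ have amplitudes $\sqrt{\rho q/2mc}$ and $\sqrt{cq/2m\rho}$ in a unit volume. The amplitude of the emission $\mathbf k\to\mathbf k'=\mathbf k-\mathbf q$ is therefore

$$\mathcal A=\sqrt{\frac{q}{2m\rho c}}\,\big[g+O(q^2)\big],\qquad g=\rho\,\partial_\rho\epsilon^\Lambda_K+c\,\frac{\mathbf K\cdot\mathbf q}{q},\tag{4}$$

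with $\mathbf K=(\mathbf k+\mathbf k')/2$.

The bracket has no term of order $q$. Indeed, by rotation and spin invariance, the couplings with one more derivative are $\mathbf K\cdot\nabla\delta\rho$, $\nabla\cdot\mathbf v$, $(\mathbf K\cdot\nabla)(\mathbf K\cdot\mathbf v)$, $\partial_t\delta\rho$ and $\mathbf K\cdot\partial_t\mathbf v$, times functions of $K$. All of them are odd under time reversal.

Writing $\dot X=\rho\,dX/d\rho$ at fixed $a$, we define

$$g_c=\dot\epsilon_c+c(\kappa-\dot\kappa),\qquad g'=c+\dot c-\frac{\kappa+\dot\kappa}{M},\qquad \lambda=\frac{g_c^2}{8\pi^2m\rho c^2}.\tag{5}$$

We take $g_c\neq0$ for now.

***Energy and damping rate***— Let $\mathcal L=\ln[(-p-i0^+)/k_c]$. Our main result is the expansion of the quasiparticle pole $z_k$ on both sides of the threshold:

$$\begin{aligned}z_k={}&\epsilon_c+cp+\frac{p^2}{2M}+\Big[A+\frac{8\lambda}{3}\mathcal L\Big]p^3\\&+\Big[B+\frac{8\lambda}{3}(b+2M\lambda)\,\mathcal L+\frac{32}{3}M\lambda^2\mathcal L^2\Big]p^4+O(p^5).\end{aligned}\tag{6}$$

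Remainders are understood up to powers of $\ln|p|$. The real constants $A$ and $B$ are Taylor coefficients of the regular part of the exact dispersion, and

$$b=3M\Big(A-\frac{\gamma}{2m^2c}\Big)-\frac{3}{2\kappa}+\frac{1}{2Mc}+\frac{g'}{2g_c}.\tag{7}$$

The pole is real for $p<0$. For $p>0$, the damping rate $\Gamma=-2\,\mathrm{Im}\,z_k$ is

$$\boxed{\;\Gamma=\frac{16\pi\lambda}{3}\,p^3\Big\{1+\Big[b+2M\lambda+8M\lambda\ln\frac{p}{k_c}\Big]p+O(p^2)\Big\}.\;}\tag{8}$$

The prefactor is Pitaevskii's law with the hydrodynamic amplitude. The square bracket, like the $p^4$ logarithms in Eq. (6), is new. Every parameter in Eq. (8) can be measured on the stable side.

An equivalent form compares $\Gamma$ with the golden-rule rate $\Gamma_{\rm GR}$, computed from Eq. (4) with the exact energies $\mathrm{Re}\,z_k$ and $\omega_q$:

$$\frac{\Gamma}{\Gamma_{\rm GR}}=1+2M\lambda p+O(p^2)=1+\frac{3M\Gamma}{8\pi p^2}+O(p^2).\tag{9}$$

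Two-phonon processes thus always increase the rate near threshold. We now derive these formulas.

***Power counting***— We apply Rayleigh-Schrödinger perturbation theory to Eq. (3) at $p<0$. Let $u_i$ be the cosine of the angle between phonon $i$ and the group velocity, and set $x_i=cq_i(1-u_i)$ and $Q=\sum_iq_i$. For $q_i\sim|p|$ and $x_i\sim p^2/M$, an intermediate state has the excitation energy

$$D=\sum_ix_i+\frac{Q(Q-2p)}{2M}+O(p^3).\tag{10}$$

This narrow forward cone produces the singularities in $p$. Outside it, denominators are of order $cq$ and can be expanded in $p$, which gives regular terms. Much softer phonons, with $q\sim p^2$, cost a relative factor $p^4$ each. This separation of scales follows the method of regions [11].

Since $\mathrm{Im}\,D=-Q\,\mathrm{Im}\,p/M$, continuing to $p>0$ through the upper half plane gives the retarded prescription. The logarithms found on the stable side therefore determine the damping.

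In the cone, $d^3q=2\pi q\,dq\,dx/c\sim p^4$, and each phonon leg of a vertex carries a factor $\sqrt q$. A phonon line thus counts as $p^5$. Each denominator counts as $p^{-2}$, and there is one denominator fewer than there are vertices. Each purely phononic vertex removes one momentum integral. A diagram with $V_n$ vertices joining $n$ phonons to the quasiparticle, and $W_n$ vertices among $n\ge3$ phonons, is then of order $p^\nu$ with

$$\nu=2+\sum_nV_n\Big(\frac{5n}{2}-2\Big)+\sum_nW_n\Big(\frac{5n}{2}-6\Big).\tag{11}$$

Each correction to Eq. (10) or to a vertex adds at least one to $\nu$. Diagrams containing a phonon of zero momentum vanish. Through order $p^4$, only two contributions remain:

- the one-phonon term $E_1$ ($V_1=2$, $\nu=3$), with its first corrections;
- the two-phonon term $E_2$ ($V_1=4$, $\nu=4$), at leading order.

The three-phonon vertex first appears at $\nu=5$, through $V_1=3$ and $W_3=1$.

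The energy cannot depend on $\Lambda$. As usual, positive powers of $\Lambda$ are absorbed in the bare parameters and negative powers cancel against higher-order couplings. We therefore keep the terms of order $\Lambda^0$, including logarithms. These start at $p^3$, so we may use the exact $\epsilon_c$, $\kappa$ and $M$ in $\epsilon^\Lambda$. Its cubic coefficient $A_\Lambda$ must still be related to $A$.

***One-phonon term***— At leading order $g=g_c$, and $\sum_{\mathbf q}|\mathcal A|^2$ becomes $\lambda\int q^2dq\,dx$. Integrating over $0<x<2cq$ gives

$$E_1\simeq\lambda\int_0^\Lambda q^2dq\,\ln\frac{q-2p}{q-2p+4Mc}\;\longrightarrow\;\frac{8\lambda}{3}p^3\Big[\ln\frac{-2p}{\Lambda}-\frac13\Big],\tag{12}$$

where the arrow selects the $\Lambda^0$ term. This is the cubic logarithm of Eq. (6), and it fixes

$$A_\Lambda=A+\frac{8\lambda}{3}\Big(N+\frac13\Big),\qquad N=\ln\frac{\Lambda}{2k_c}.\tag{13}$$

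To go one order further, note that the full one-phonon denominator, divided by $q$, is regular in $(q,u,p)$ and has a simple zero in $u$. This zero reaches $u=1$ at a wavenumber $q=y_*(p)$ that is regular in $p$ and vanishes linearly. The angular integral thus gives $\ln(q-y_*)$ with a regular coefficient. The $q$ integral then gives $E_1=C(p)\mathcal L$ plus regular terms, with $C$ regular. For $p>0$, $2\pi C$ is the golden-rule rate of the bare Hamiltonian, which we now compute.

Let $p'$ be the final value of $p$, and set $y=p-p'$ and $P=p-y/2$. Using $d^3q=2\pi q\,dq\,k'dk'/k$ and integrating the energy delta function over $q$, we find

$$C=\lambda\int_0^{y_*}dy\,\frac{k'}{k}\,q^2\,\frac{g^2}{g_c^2}\,\big[1+O(p^2)\big].\tag{14}$$

To relative order $p$, the kinematics and energy conservation give

$$\frac{k'}{k}=1-\frac y\kappa,\qquad q=y\Big(1+\frac{P}{Mc}\Big).\tag{15}$$

The identity $\mathbf K\cdot\mathbf q=(k^2-k'^2)/2=(\kappa+P)y$ then yields $c\,\mathbf K\cdot\mathbf q/q=c\kappa+P(c-\kappa/M)$. Differentiating Eq. (2) at fixed $k$ gives $\rho\partial_\rho\epsilon_K=\dot\epsilon_c-c\dot\kappa+P(\dot c-\dot\kappa/M)$. Their sum is $g=g_c+g'P$.

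The upper limit corresponds to forward emission, $q=y$. Solving $\omega_y=\epsilon^\Lambda_k-\epsilon^\Lambda_{k'}$ gives

$$y_*=2p\Big[1+M\Big(A_\Lambda-\frac{\gamma}{2m^2c}\Big)p+O(p^2)\Big].\tag{16}$$

With the weight $y^2$ on $[0,2p]$, the mean values are $\langle y\rangle=3p/2$ and $\langle P\rangle=p/4$. Hence

$$C=\frac{8\lambda}{3}p^3\Big\{1+\big[b+3M(A_\Lambda-A)\big]p+O(p^2)\Big\}.\tag{17}$$

The two-phonon term is derived in the last technical section. Up to regular terms, it is

$$E_2=\frac{32}{3}M\lambda^2p^4\Big[(N-\mathcal L)^2+\frac16(N-\mathcal L)\Big].\tag{18}$$

By Eq. (13), the term in $A_\Lambda-A$ contributes $\frac{32}{3}M\lambda^2p^4(2N+\frac23)\mathcal L$ to $E_1$. Adding Eq. (18) gives $\frac{32}{3}M\lambda^2p^4(\mathcal L^2+\mathcal L/2)$ plus a regular term, which is absorbed in $B$. The product $N\mathcal L$ has cancelled, as it must, which checks the two calculations against each other. This establishes Eq. (6). Setting $\mathcal L=\ln(p/k_c)-i\pi$ gives Eq. (8).

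Finally, $\Gamma_{\rm GR}$ follows from Eq. (14) with the exact energies. The cubic term of the dispersion matters only at the endpoint, where $|p'|\simeq p$. One therefore replaces $A_\Lambda$ by $A+(8\lambda/3)\ln(p/k_c)$ in Eq. (17), and Eq. (9) follows.

***BCS and BEC limits***— In the BCS regime, the gap $\Delta$ is exponentially small in $1/k_{\rm F}|a|$, and so are $\epsilon_c$ and $k_c-k_{\rm F}$. Interactions do not shift $k_{\rm F}=(3\pi^2\rho)^{1/3}$, by Luttinger's theorem [12]. Thus $\dot\kappa=\kappa/3$ and $g_c=2c\kappa/3$ up to exponentially small terms. The sound velocity cancels from $\lambda=1/(6mk_{\rm F})$, and at both edges

$$\Gamma\simeq\frac{8\pi}{9}\,\frac{p^3}{mk_{\rm F}}.\tag{19}$$

This coefficient receives no correction at any order in $k_{\rm F}a$, although $c$, $M$ and $\Delta$ all do.

In the BEC limit, the quasiparticle is an atom moving among dimers of density $n_d=\rho/2$, with $\epsilon_k=k^2/2m+3\pi a_{ad}n_d/m-\mu$. Here $\mu$ is the chemical potential, $\dot\mu=mc^2=\pi a_{dd}n_d/m$, and $a_{ad}$ and $a_{dd}$ are the atom-dimer and dimer-dimer scattering lengths. At leading order $M=m$, $\kappa=mc$, $g_c=3\pi a_{ad}n_d/m$, $g'=0$ and $\gamma=1/4$, so that

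$$\Gamma\simeq\frac{3a_{ad}^2}{m\,a_{dd}}\,p^3\Big(1-\frac{11\,p}{8mc}\Big).\tag{20}$$

Each coefficient has relative corrections of order $(\rho a^3)^{1/2}$, up to a logarithm. The exact values $a_{ad}=1.18a$ [13] and $a_{dd}=0.60a$ [14] give a prefactor $7.0\,a/m$. The inputs of Ref. [1] amount to $a_{ad}=8a/3$ and $a_{dd}=2a$, which give $10.7\,a/m$.

***Unitary limit***— At $1/a=0$, scale invariance gives $\dot\epsilon_c=2\epsilon_c/3$, $\dot\kappa=\kappa/3$, $\dot c=c/3$ and $mc^2=2\xi\epsilon_{\rm F}/3$, where $\xi$ is the Bertsch parameter. All density derivatives then disappear:

$$g_c=\frac23(\epsilon_c+c\kappa),\qquad g'=\frac43\Big(c-\frac\kappa M\Big),\qquad \lambda=\frac{(\epsilon_c+c\kappa)^2}{4\xi\epsilon_{\rm F}k_{\rm F}^3}.\tag{21}$$

Equation (8) becomes an exact relation between the lifetime and the dispersion relations at a single density.

The two terms of $g_c$ have opposite signs at a lower edge. BCS theory has no such edge at unitarity [8], but measured parameters suggest one. As an estimate, take $\xi=0.376$ [15] and a BCS-shaped branch with gap $0.44\epsilon_{\rm F}$ [16] and minimum at $0.92k_{\rm F}$ [3].

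- The upper edge lies at $k_c\approx1.01k_{\rm F}$, with $\epsilon_c+c\kappa\approx1.18\epsilon_{\rm F}$. This gives $\Gamma\approx16\,\epsilon_{\rm F}(p/k_{\rm F})^3$ and $2M\lambda\approx0.2/k_{\rm F}$.
- The lower edge lies at $k_c\approx0.79k_{\rm F}$, with $\epsilon_c+c\kappa\approx-0.07\epsilon_{\rm F}$. Its cubic coefficient is smaller by more than two orders of magnitude.

When $g_c$ is itself of order $g'p$, each linear vertex gains a power of $p$ and multiphonon terms are subleading. Equation (14), with $\langle P^2\rangle=p^2/10$, then gives the leading behavior

$$\Gamma\simeq\frac{2p^3}{3\pi m\rho c^2}\Big(g_c^2+\frac{g_cg'}{2}p+\frac{g'^2}{10}p^2\Big).\tag{22}$$

The onset becomes quintic if $g_c$ vanishes.

***Two-phonon term***— It remains to derive Eq. (18). We use units where $2M=1$ and set $w=-2p>0$. The one- and two-phonon denominators are

$$D_i=x_i+d_i,\qquad d_i=q_i(q_i+w),\qquad D_{12}=D_1+D_2+\eta,\qquad\eta=2q_1q_2.$$

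The fourth-order energy is the sum over $\mathbf q_1$ and $\mathbf q_2$ of $|\mathcal A_1\mathcal A_2|^2f$, with

$$f=-\frac{(D_1^{-1}+D_2^{-1})^2}{2D_{12}}+\frac{D_1+D_2}{2D_1^2D_2^2}=\frac{\eta\,(D_1+D_2)}{2D_1^2D_2^2D_{12}}.\tag{23}$$

The first term contains the rainbow and crossed diagrams. The second is the symmetrized normalization term. The integrals of their sum over $x_i$ converge, so at leading order they extend to infinity:

$$E_2=\lambda^2\int_0^\Lambda q_1^2dq_1\int_0^\Lambda q_2^2dq_2\int_{d_1}^\infty dD_1\int_{d_2}^\infty dD_2\;f.\tag{24}$$

The variable $w$ now appears only in the lower limits, with $\partial_wd_i=q_i$. Setting $h=d_1+\eta$, partial fractions give

$$\int_{d_2}^\infty dD_2\,f\big|_{D_1=d_1}=\frac{\eta^2}{2d_1^2h^2}\ln\Big(1+\frac h{d_2}\Big)+\frac{\eta}{2d_1d_2h}.$$

By the symmetry $1\leftrightarrow2$, it follows that $\partial_wE_2=-2\lambda^2\int_0^\Lambda\!\int_0^\Lambda\Phi\,dq_1dq_2$, where

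$$\begin{aligned}\Phi(q_1,q_2,w)={}&\frac{2q_1q_2^4}{(q_1+w)^2(q_1+2q_2+w)^2}\ln\frac{(q_1+q_2)(q_1+q_2+w)}{q_2(q_2+w)}\\&+\frac{q_1^2q_2^2}{(q_1+w)(q_2+w)(q_1+2q_2+w)}.\end{aligned}\tag{25}$$

This function is homogeneous of degree one. We define

$$T(t)=\lim_{R\to\infty}\Big[\int_0^R\Phi(q,1,t)\,dq-\frac{R}{1+t}+2\ln R\Big],$$

so that

$$\int_0^\Lambda\Phi\,dq_1=q_2^2\,T\Big(\frac w{q_2}\Big)+\frac{\Lambda q_2^2}{q_2+w}-2q_2^2\ln\frac\Lambda{q_2}-\int_\Lambda^\infty\tilde\Phi\,dq_1,\tag{26}$$

with $\tilde\Phi=\Phi-q_2^2/(q_2+w)+2q_2^2/q_1$.

Only the first term on the right can produce $\Lambda^0w^3\ln w$ after integration over $q_2$. The second gives the logarithm $\Lambda w^2\ln w$, and the third does not depend on $w$. The fourth can be singular only through the region $q_2\sim w$, where $\tilde\Phi=O(w^3/q_1^2)$, so its singular part is $O(w^4/\Lambda)$.

We now evaluate $T$. The second line of Eq. (25) contributes

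$$\frac{(2+t)^2\ln(2+t)-t^2\ln t}{2(1+t)}.\tag{27}$$

We integrate the first line by parts. Its logarithm vanishes at $q=0$ and has derivative $(q+1)^{-1}+(q+1+t)^{-1}$. The rational factor satisfies

$$\int_q^\infty\frac{2r\,dr}{(r+t)^2(r+2+t)^2}=\frac{1+t}{2}\ln\frac{q+2+t}{q+t}-\frac{t}{2(q+t)}-\frac{2+t}{2(q+2+t)}.\tag{28}$$

The last two terms of Eq. (28) contribute

$$-\frac t2\Big[\frac{\ln t}{t-1}+\ln\frac{1+t}{t}\Big]-\frac{2+t}{2}\Big[\frac{\ln(2+t)}{1+t}+\ln\frac{2+t}{1+t}\Big].\tag{29}$$

The first term contributes $(1+t)Y/2$, with

$$Y(t)=\int_0^\infty dq\,\ln\frac{q+2+t}{q+t}\Big[\frac1{q+1}+\frac1{q+1+t}\Big].$$

Differentiation gives $Y'(t)=2\ln t/(1-t^2)$, and $Y(\infty)=0$. In the sum of Eqs. (27) and (29), $\ln(2+t)$ cancels. We are left with

$$T(t)=\ln(1+t)+\frac{t\ln t}{1-t^2}+(1+t)\int_t^\infty\frac{\ln u}{u^2-1}\,du.\tag{30}$$

This grows logarithmically at large $t$. At small $t$,

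$$T=\frac{\pi^2}{4}+t\Big(\frac{\pi^2}{4}+2\ln t\Big)+t^2\Big(\ln t-\frac32\Big)+t^3\Big(\frac43\ln t+\frac29\Big)+O(t^4\ln t).\tag{31}$$

The remaining integral is

$$\int_0^\Lambda q_2^2\,T(w/q_2)\,dq_2=w^3\int_{w/\Lambda}^\infty \frac{T(t)}{t^4}\,dt.$$

Its $\Lambda^0$ logarithms come from the $t^3$ term of Eq. (31) alone. With $L=\ln(\Lambda/w)$, the $\Lambda^0$ parts are

$$\partial_wE_2=\lambda^2w^3\Big[\frac43L^2-\frac49L+\text{const}\Big],\qquad E_2=\lambda^2w^4\Big[\frac13L^2+\frac1{18}L+\text{const}\Big].\tag{32}$$

Restoring the factor $2M$, with $w^4=16p^4$ and $L=N-\mathcal L$, gives Eq. (18).

***Conclusion***— We have determined the damping rate of the fermionic quasiparticle, and the singular part of its energy, through fourth order in the distance to the sonic threshold at arbitrary interaction strength. In this region, Eqs. (6) and (8) replace the one-boson approximation by a controlled expansion that includes two-phonon emission and the associated virtual processes.

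The expansion applies only near the threshold. It does not predict the gap or the values of $k_c$, $M$ and $A$ at strong coupling, which must come from experiment or from a microscopic calculation. At order $p^5$, the $O(q^2)$ part of the amplitude (4) enters as an additional input.

The derivation uses Galilean invariance, isotropy and time reversal, but not the statistics of the excitation. It therefore also applies to rotons in superfluid helium and to mobile impurities in Bose gases, whenever their threshold satisfies assumption (i).

**References**

[1] S. Van Loon, J. Tempere, and H. Kurkjian, Phys. Rev. Lett. **124**, 073404 (2020).

[2] S. Van Loon, J. Tempere, and H. Kurkjian, arXiv:2111.04692.

[3] R. Haussmann, M. Punk, and W. Zwerger, Phys. Rev. A **80**, 063612 (2009).

[4] L. P. Pitaevskii, Sov. Phys. JETP **9**, 830 (1959).

[5] L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. **19**, 637 (1949).

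[6] Y. Castin, A. Sinatra, and H. Kurkjian, Phys. Rev. Lett. **119**, 260402 (2017).

[7] A. Nicolis and R. Penco, arXiv:1705.08914.

[8] Y. Castin, arXiv:2007.10678.

[9] D. Boyanovsky, D. Jasnow, X.-L. Wu, and R. C. Coalson, arXiv:1907.08324.

[10] A. Novikov and M. Ovchinnikov, arXiv:0805.4036.

[11] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[12] J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

[13] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[14] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[15] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[16] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008).
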